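# Localization on ruled surfaces and the four-dimensional Verlinde formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Verlinde formula from a Riemann surface Σ of genus $g\ge1$ to an arbitrary ruled surface over Σ. For the group $SU(r)$, any level $k\ge 0$ and a polarization close to the fibre, we compute the Euler characteristics of the determinant line bundles on the instanton moduli spaces, for all instanton numbers. Localization reduces the problem to the gauged Wess–Zumino–Witten model on Σ, deformed by explicit observables. The answer is a finite sum over the integrable weights of level $k$, and its zero-instanton term is the Verlinde formula. For $SU(2)$ we express it in Jacobi theta functions.

## 1. Introduction

Localization explains why some gauge theories can be solved by a finite sum. The basic example is the gauged Wess–Zumino–Witten (GWZW) model. Gerasimov [1] localized its functional integral for $SU(2)$ and obtained the Verlinde formula, and Blau and Thompson [2] reached the formula by abelianization. Teleman and Woodward [3] proved a rigorous version for connected groups with torsion-free fundamental group, with arbitrary insertions of Atiyah–Bott observables. It leads in particular to the Verlinde formula for Higgs bundles [4].

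All these results concern bundles on a curve. The conclusions of [1] suggest passing to two-loop groups. One geometric form of this step is to replace the curve by a family of spheres over it, that is, by a ruled surface. The counting problem then becomes that of the four-dimensional WZW model [5], whose Verlinde numbers are also called K-theoretic Donaldson invariants.

Much less is known about these numbers. In rank two there is the wall-crossing formula of Göttsche, Nakajima and Yoshioka [6], which gives generating functions for rational surfaces [7, 8]. There are also conjectures and path integral derivations for $b_1=0$ [9]. In higher rank there are formulas for K3 and abelian surfaces and special cases on rational surfaces [10]. For $\Sigma\times\mathbb P^1$ the ordinary rank two Donaldson invariants were obtained from the $u$-plane integral [11]. Sums over Bethe vacua were proposed on physical grounds for related five-dimensional partition functions [12].

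Here we prove a Verlinde formula for every ruled surface over a curve of positive genus, in every rank and at every level $k\ge0$. To our knowledge it is new even in rank two. We use the algebro-geometric definition of the Verlinde numbers, so no functional integral enters the proof.

The two main inputs are the index formula of [3] and the regularity theorem of Nakajima and Yoshioka [13]. We also borrow the universality method of Ellingsrud, Göttsche and Lehn [14] and the toric computation of [6]. Suitable polarizations, generically trivial sheaves and nested Quot schemes are established tools [15, 16]. What we add is a stratification of the whole stack of sheaves over the stack of bundles on Σ, and a proof that the instantons then sum to an exponential of two-dimensional observables.

Section 2 defines the Verlinde numbers and states the formula. Section 3 treats the two-dimensional theory and its instanton deformation. Section 4 carries out the localization, completes the proof and works out the case of $SU(2)$.

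## 2. Four-dimensional Wess–Zumino–Witten theory

Let $p:S\to\Sigma$ be a $\mathbb P^1$-bundle over a smooth complex projective curve of genus $g\ge1$, and let $f$ be the class of a fibre. Fix $r\ge2$. Call a torsion-free sheaf *generically trivial* if it is trivial on the generic fibre of $p$. For two such sheaves and a section $D$, Serre duality and Riemann–Roch give

$$
\mathrm{Ext}^2(F,G)=0,\qquad -\mathrm{ch}_2(G)=\mathrm{length}\,R^1p_*G(-D)\ge0. \tag{1}
$$

Let $\mathfrak M_n$ be the stack of generically trivial sheaves of rank $r$ with $c_2=n$ and trivialized determinant. It is smooth by (1). The stack $\mathfrak M_0$ is the stack $\mathfrak B$ of $SL_r$-bundles on Σ.

An ample class $H$ is *suitable* if $H^2>2rn(H\cdot f)^2$. Let $e$ be the rational class with $e^2=0$ and $e\cdot f=1$. Up to scale, a suitable class is $H=e+bf$ with $b>rn$.

Consider a filtration of a rank $r$ sheaf $F$ with $c_1=0$ and $c_2=n$, with torsion-free quotients $G_i$ of ranks $r_i$. Write $c_1(G_i)=r_i(\alpha_ie+\beta_if)$, so that the $H$-slopes are $\gamma_i=\beta_i+b\alpha_i$. We claim that all $\alpha_i$ vanish in each of two cases:

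- $F$ is generically trivial, and the $G_i$ are slope semistable with non-increasing $\gamma_i$;
- $F$ is slope semistable, and the filtration is given by the splitting type on the generic fibre, with decreasing $\alpha_i$.

In the first case the partial sums of $r_i\alpha_i$ are non-positive, and in the second those of $r_i\gamma_i$ are. Summation by parts gives $\sum r_i\alpha_i\gamma_i\le0$ in both. We also have $\mathrm{ch}_2(G_i)\le r_i\alpha_i\beta_i$, by Bogomolov's inequality in the first case and by (1) after a twist in the second. Hence $b\sum r_i\alpha_i^2\le n$. Since $r_i\alpha_i$ is an integer and $b>rn$, the claim follows.

Thus the Gieseker semistable sheaves form an open substack of $\mathfrak M_n$, independent of the suitable $H$. Let $M_n$ be its projective moduli space. A line bundle $L$ on $S$ defines

$$
\mu(L)=\det R\Gamma(F\otimes L^{-1})\otimes\det R\Gamma(F)^{-1}.
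$$

By the claim, the stable factors of a polystable sheaf have numerically trivial $c_1$. So automorphisms of determinant one act trivially on $\mu(L)$, and it descends to $M_n$. The Verlinde numbers are $\chi(M_n,\mu(L))$. We put

$$
k=L\cdot f,\qquad \kappa=k+r,\qquad \xi=L-\tfrac r2K_S .
$$

On $\mathfrak B$ we have $\mu(L)=\mathcal L^k$, where $\mathcal L=\det R\Gamma(\Sigma,E)^{-1}$, so $k$ is the level.

The answer involves Nekrasov's function. For $a=(a_1,\dots,a_r)$ with $\sum a_i=0$, it is the sum over $r$-tuples of Young diagrams

$$
Z(\epsilon_1,\epsilon_2,a;\Lambda)=\sum_{Y}\Lambda^{|Y|}\prod_{i,j}\prod_{\square\in Y_i}\frac1{4\sinh\frac w2\,\sinh\frac{\epsilon_1+\epsilon_2-w}2}, \tag{2}
$$

where $w=a_j-a_i-\mathrm{leg}_{Y_j}(\square)\,\epsilon_1+(\mathrm{arm}_{Y_i}(\square)+1)\,\epsilon_2$. The coefficient of $\Lambda^n$, multiplied by $e^{rn(\epsilon_1+\epsilon_2)/2}$, is the fixed point sum for the structure sheaf of the moduli space of framed sheaves on $\mathbb C^2$. It equals the character of the functions on the space of framed bundles [13].

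Put $s=\log\Lambda$ and $\mathcal G(\epsilon_1,\epsilon_2,a,s)=\epsilon_1\epsilon_2\log Z$. Nakajima and Yoshioka [13] proved that each $\Lambda$-coefficient of $\mathcal G$ is regular at $\epsilon_1=\epsilon_2=0$. The form of the denominators in (2) shows that this holds at every regular $a$, that is, whenever $e^{\alpha(a)}\ne1$ for all roots α.

The sum (2) is even in $(\epsilon_1,\epsilon_2,a)$. It is also even in $a$ alone, because bundles can be dualized. Therefore

$$
\mathcal G=\mathcal F(a,s)+\epsilon_1\epsilon_2A(a,s)+(\epsilon_1^2+\epsilon_2^2)A'(a,s)+O(\epsilon^4). \tag{3}
$$

Here $\mathcal F$ is the instanton part of the five-dimensional Seiberg–Witten prepotential. Subscripts $s$ will denote derivatives. The gradient $\nabla$ in $a$ is taken with respect to the form $\sum a_i^2$ on the hyperplane $\sum a_i=0$.

Let $P_k$ be the set of dominant weights of $SU(r)$ of level at most $k$, and let ρ be the Weyl vector. For $\lambda\in P_k$ let $a_\lambda$ be the unique power series in Λ that solves

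$$
a-\nabla\mathcal F_s(a)=2\pi i\,\frac{\lambda+\rho}{\kappa}. \tag{4}
$$

**Theorem.** *For every ruled surface $S$ over a curve of genus $g\ge1$, every $r\ge2$ and every $L$ with $k\ge0$,*

$$
\sum_{n\ge0}\Lambda^n\chi(M_n,\mu(L))=\sum_{\lambda\in P_k}\left(\frac{r\kappa^{r-1}\det(1-\nabla^2\mathcal F_s)\,e^{-4A}}{\prod_{\alpha}(1-e^{\alpha(a)})}\right)^{g-1}e^{\frac12\xi^2\mathcal F_{ss}}\Bigg|_{a=a_\lambda}. \tag{5}
$$

Here $\nabla^2$ is the Hessian and the product runs over all roots. At $\Lambda=0$ the functions $\mathcal F$ and $A$ vanish, and (5) is the Verlinde formula. The next two sections prove (5).

## 3. Two-dimensional GWZW theory

Let $R$ be the rational representation ring of $SL_r$, viewed as symmetric Laurent polynomials in the $e^{a_i}$. For $V\in R$, a point $o\in\Sigma$ and a family $E$ of bundles, put

$$
V_o=V(E)|_o,\qquad I(V)=R\Gamma(\Sigma,V(E)\otimes K^{1/2}),
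$$

where $K=K_\Sigma$. These are the K-theoretic zero-form and two-form observables. We need two results of [3].

The first is finiteness [3, §1]. Call a perfect complex $P$ on $\mathfrak B$ *moderate* if the Harder–Narasimhan coweight η of each stratum acts on it with weights $O(|\eta|)$. Products of observables are moderate. For $k\ge0$, the local cohomology of $\mathcal L^k\otimes P$ along a stratum has an extra weight quadratic in η, so it vanishes for almost all strata. Hence $\mathfrak B$ may be replaced by any large enough open finite union $\mathfrak U$ of strata. On $\mathfrak U$ every perfect complex has finite-dimensional cohomology. So the index of $\mathcal L^k\otimes P$ can be computed in the rational K-theory of the stacks $\mathfrak U$.

The second is the index formula [3, §2]. Let $U_0$ and $U$ be formal series in auxiliary parameters, with coefficients in $R$ and no constant term. Then

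$$
\chi\big(\mathfrak B,\mathcal L^k\,e^{I(U_0)+U_o}\big)=\sum_{\lambda\in P_k}\left(\frac{r\kappa^{r-1}\det(1-\kappa^{-1}\nabla^2U_0)}{\prod_\alpha(1-e^{\alpha(a)})}\right)^{g-1}e^{U(a)}, \tag{6}
$$

where $a$ solves $\kappa a-\nabla U_0=2\pi i(\lambda+\rho)$.

The minus signs appear because the shifted level in [3] is the form $-\kappa\,\mathrm{tr}$. (The $SL_2$ example displayed there has the opposite sign of the deformation parameter.) The sign can be checked on a sum of line bundles of degrees $m_i$, where $\mathcal L$ has character $e^{-m\cdot a}$ and $I(U_0)$ has character $m\cdot\nabla U_0$.

We now construct the class that the instantons insert into (6). Take line bundles $N,J$ on Σ of degrees $d,l$, and let $S=\mathbb P(\mathcal O\oplus N)$. The group $\mathbb C^*$ acts along the fibres, with fixed sections $D_0$ and $D_\infty$. Let $q$ be its standard character, and let the conormal bundles of these sections be $qN$ and $(qN)^{-1}$. Put $L=\mathcal O(kD_\infty)\otimes p^*J$. Its restrictions to the two sections are $J$ and $J(qN)^k$.

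Let $E$ be a family of $SL_r$-bundles on Σ over a smooth base $B$. For partitions $\pi=(\pi_0\ge\pi_1\ge\cdots)$ and ω, let $X_{\pi\omega}$ parametrize pairs of chains

$$
E^0_0\subset E^0_1\subset\cdots\subset E,\qquad E^\infty_0\subset E^\infty_1\subset\cdots\subset E
$$

of colengths $\pi_j$ and $\omega_j$. It is a tower of Quot schemes of vector bundles on a curve, so $\mathrm{pr}:X_{\pi\omega}\to B$ is smooth and projective.

Such a pair defines an equivariant subsheaf $F\subset p^*E$ with finite quotient $Q$. It equals $\bigoplus E^0_j(qN)^j$ on $S\setminus D_\infty$ and $\bigoplus E_j^\infty(qN)^{-j}$ on $S\setminus D_0$. Put

$$
T=R\mathrm{Hom}(p^*E,p^*E)-R\mathrm{Hom}(F,F),\qquad \tau=\det\Gamma(Q)\otimes\det\Gamma(Q\otimes L^{-1})^{-1}.
$$

The weight zero part of $T$ is the sum of $\mathrm{Hom}(E_j,E_{j+1}/E_j)$ over both chains, which is the relative tangent bundle of pr. Endomorphisms of $F$ have weight zero. So the rest of $T$ is a vector bundle $\nu=\nu^+\oplus\nu^-$, the part of $\mathrm{Ext}^1(F,F)$ of positive and negative weight. Define

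$$
\mathrm e(\nu)^{-1}=(-1)^{\mathrm{rk}\,\nu^+}\det\nu^+\otimes\mathrm{Sym}\big(\nu^+\oplus(\nu^-)^\vee\big),\qquad
\Psi=\sum_{\pi,\omega}\Lambda^{|\pi|+|\omega|}\,\mathrm{pr}_*\big(\tau\,\mathrm e(\nu)^{-1}\big). \tag{7}
$$

The first class is the expansion of $1/\lambda_{-1}(\nu^\vee)$ at $q=0$. The second lies in $K(B)_{\mathbb Q}((q))[[\Lambda]]$.

To evaluate Ψ, put $q=e^{-\hbar}$ and

$$
\Phi(\epsilon,\hbar,a,s)=\frac{\mathcal G(\epsilon,\hbar,a,s+\frac r2\hbar)-\mathcal G(\epsilon,-\hbar,a,s-k\hbar-\frac r2\hbar)}{\hbar}. \tag{8}
$$

Define, at $\epsilon=0$,

$$
U_0=\Phi,\qquad U_1=2\partial_\epsilon\Phi+r\partial_s\Phi,\qquad U_2=-\partial_\hbar\Phi,\qquad U_3=\partial_s\Phi. \tag{9}
$$

The $\Lambda$-coefficients of the $U_i$ are rational in $q$ and the $e^{a_j}$. Their denominators are products of factors $1-q^j$ and $1-q^je^{\alpha}$. We expand them at $q=0$. For a line bundle $P$ on Σ, put $I_P(V)=R\Gamma(\Sigma,V(E)\otimes(P-1))$.

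We shall prove that *the expansions of the $U_i$ have coefficients in $R$, and*

$$
\Psi=\exp\Big(I(U_0)-\tfrac12I_K(U_1)+I_N(U_2)+I_J(U_3)\Big). \tag{10}
$$

In this proof Σ may be any smooth projective curve, possibly disconnected.

*Step 1: universality.* We show that each coefficient of Ψ is a polynomial in classes $I(V),I_K(V),I_N(V),I_J(V)$, and that the polynomial depends only on $r$ and $k$.

Refine both chains to complete flags, whose successive quotients are lines $\ell_i$ supported at points $x_i$, for $1\le i\le\pi_0+\omega_0$. Let $\varphi:\mathrm{Fl}\to X_{\pi\omega}$ be the forgetful map. Call a class *tautological* if it is given by a fixed polynomial in

$$
V(E)_{x_i},\quad \ell_i^{\pm1},\quad K_{x_i}^{\pm1},\quad N_{x_i}^{\pm1},\quad J_{x_i}^{\pm1},\quad \mathcal O(\pm\Delta_{ij}),
$$

where the $\Delta_{ij}$ are the diagonals. These classes are closed under λ-operations.

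The class of $Q$ is a sum of the $\ell_i$, placed on $D_0$ or $D_\infty$ and twisted by powers of $qN$. We have

$$
T=R\mathrm{Hom}(p^*E,Q)+R\mathrm{Hom}(Q,p^*E)-R\mathrm{Hom}(Q,Q).
$$

Also $R\mathrm{Hom}_\Sigma(\mathcal O_{x_i},\mathcal O_{x_j})=1-\mathcal O(\Delta_{ij})$, where $\mathcal O(\Delta_{ii})$ means $K_{x_i}^{-1}$. So each $q$-coefficient $c$ of $\tau\,\mathrm e(\nu)^{-1}$ has a tautological pullback.

For one link of a chain, of colength $m$, the map φ is locally a smooth base change of the Grothendieck–Springer map for $\mathfrak{gl}_m$. Hence $R\varphi_*\mathcal O$ is pulled back from the direct image of $\mathcal O$ under $\Sigma^m\to\mathrm{Sym}^m\Sigma$. This covering is a tower of universal divisors. Pulling each divisor back to $\Sigma^m$ and filtering it by its components gives

$$
\varphi^*\varphi_*1=\prod_{\text{links}}\ \sum_{\sigma\in S_m}\mathcal O\Big(-\sum_{i<j,\ \sigma(i)>\sigma(j)}\Delta_{ij}\Big).
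$$

This class has nonzero rank, and any product of more than $\pi_0+\omega_0$ factors $1-\mathcal O(-\Delta_{ij})$ vanishes. So it has a tautological inverse over $\mathbb Q$. By the projection formula, $c=\varphi_*(\varphi^*c/\varphi^*\varphi_*1)$. It remains to push tautological classes from Fl down to $B$.

The last line $\ell_m$ of a flag is the universal quotient on a projective bundle. The underlying rank $r$ bundle $W$ has class

$$
E_{x_m}-\sum_{i<m}\ell_i\big(1-\mathcal O(-\Delta_{im})\big),
$$

with the sum taken over the same flag. The direct image of $\ell_m^j$ is $\mathrm{Sym}^jW$ for $j\ge0$ and zero for $-r<j<0$. For $j\le-r$ it is $(-1)^{r-1}\mathrm{Sym}^{-j-r}W^\vee\otimes\det W^\vee$. Thus we can remove the lines one at a time and arrive on a power of Σ.

There we remove the diagonals by induction, using $\mathcal O(-\Delta)=1-\mathcal O_\Delta$ and $\mathcal O(\Delta)|_\Delta=K^{-1}$. The Künneth formula leaves products of classes $R\Gamma(V(E)K^iN^jJ^m)$. A product of two rank zero classes on a curve vanishes, so each of these classes is a fixed linear combination of $I(V),I_K(V),I_N(V),I_J(V)$.

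*Step 2: the projective line.* Let $\Sigma=\mathbb P^1$, let $B$ be the classifying stack of the maximal torus, and let $E=\bigoplus e^{a_i}\mathcal O(m_i)$ with $\sum m_i=0$. Then

$$
I(V)=m\cdot\nabla V,\qquad I_K(V)=-2V,\qquad I_N(V)=dV,\qquad I_J(V)=lV. \tag{11}
$$

Rotate $\mathbb P^1$ with tangent weights ε and $-\epsilon$ at its fixed points. Give $\mathcal O(j)$ the weights $j\epsilon$ and $0$ there, and apply the fixed point formula to (7).

The fixed sheaves are $\bigoplus e^{a_i}\mathcal O(m_i)\otimes\mathcal I_i$, with monomial ideals $\mathcal I_i$ at the four fixed points of $S$. The class $T$ is the sum of four tangent spaces to the moduli spaces of framed sheaves on $\mathbb C^2$. Suppose that at one of these points the tangent weights are $\epsilon_1,\epsilon_2$, the weights of $E$ are $a'$, and the weight of $L$ is $v$. Then this point contributes the factor

$$
Z(\epsilon_1,\epsilon_2,a';\Lambda e^{v+r(\epsilon_1+\epsilon_2)/2}).
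$$

Multiplying the four factors, we find

$$
\begin{aligned}
\log\Psi&=\lim_{\epsilon\to0}\frac{\Phi(\epsilon,\hbar-d\epsilon,a+m\epsilon,s+l\epsilon+\frac r2\epsilon)-\Phi(-\epsilon,\hbar,a,s-\frac r2\epsilon)}{\epsilon}\\
&=m\cdot\nabla U_0+U_1+dU_2+lU_3 .
\end{aligned}
$$

For all $m,d,l$, the coefficients of the left side are Laurent polynomials in the $e^{a_i}$. So the same holds for $U_1,U_2,U_3$ and $\nabla U_0$. It then holds for $U_0$, since a pole of a rational function is a pole of its differential. The $U_i$ are symmetric, so their coefficients lie in $R$. By (11), formula (10) holds in this case.

*Step 3: all curves.* Both sides of (10) are multiplicative under disjoint union of curves. So (10) holds for disjoint unions of the examples of Step 2, each with its own $a,m,d,l$.

Fix a coefficient of (10). By Step 1, the difference of the two sides is a polynomial function on the dual of $(R')^{\oplus4}$, for some finite-dimensional subspace $R'\subset R$ containing 1. This polynomial vanishes on the additive semigroup generated by the points (11). The Zariski closure of a semigroup in a complex vector space is its linear span.

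A linear form $(V_0,V_1,V_2,V_3)$ vanishes on all the points (11) only if $V_1=V_2=V_3=0$ and $V_0$ is constant. So the polynomial is divisible by $I(1)$. But $I(1)=\chi(K^{1/2})=0$ on every curve. This proves (10).

## 4. The theory on a ruled surface

Until the comment on non-split surfaces below, $S=\mathbb P(\mathcal O\oplus N)$ and $L$ are as in Section 3. Every line bundle of fibre degree $k$ on $S$ has this form. We write $\chi_q$ for the equivariant Euler characteristic, and we give $\mu(L)$ weight zero at the sheaves $p^*E$.

We first pass from the moduli space to the stack:

$$
H^*(M_n,\mu(L))=H^*(\mathfrak M_n,\mu(L)). \tag{12}
$$

This follows from Teleman's weight argument [17], applied to the Gieseker Harder–Narasimhan stratification. By Section 2, the factors $G_i$ of an unstable $F\in\mathfrak M_n$ are generically trivial, and $c_1(G_i)=r_i\beta_if$ with $\beta_i$ non-increasing. Put $n_i=c_2(G_i)\ge0$. If $i<j$ and $\beta_i=\beta_j$, then $n_i/r_i<n_j/r_j$.

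By (1) the stratum is smooth. Its normal space is $\mathcal N=\bigoplus_{i<j}\mathrm{Ext}^1(G_i,G_j)$, and the summands have dimensions

$$
-\chi(G_i,G_j)=r_ir_j\Big(\beta_i-\beta_j+g-1+\frac{n_i}{r_i}+\frac{n_j}{r_j}\Big)>0. \tag{13}
$$

Here we use $g\ge1$. The local cohomology along the stratum is filtered. Up to a shift, its graded pieces are the cohomology groups, on the stack of sheaves $\bigoplus G_i$, of

$$
\mu(L)\otimes\det\mathcal N\otimes\mathrm{Sym}\,\mathcal N\otimes\mathrm{Sym}\Big(\bigoplus_{i<j}R\mathrm{Hom}(G_j,G_i)[1]\Big)^{\vee}.
$$

Scale the $G_i$ with strictly decreasing integer weights $t_i$ such that $\sum r_it_i=0$. The weight of $\mu(L)$ is $-k\sum r_it_i\beta_i\le0$. The weight of $\det\mathcal N$ is negative, and the symmetric algebras have non-positive weights. So there are no invariants, and the local cohomology vanishes. The stack is exhausted by open finite unions of strata, and (12) follows.

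Next we localize with respect to $\mathbb C^*$. Let $X$ be the stack of equivariant sheaves $F\in\mathfrak M_n$ for which $\mathbb C^*$ acts trivially on $p_*F$. For such a sheaf, $F^{\vee\vee}$ has weight zero on both sections, so it is a pullback $p^*E$. Hence

$$
X=\bigsqcup_{|\pi|+|\omega|=n}X_{\pi\omega},\qquad B=\mathfrak B .
$$

Let $X^+_{\pi\omega}$ be the stack of equivariant families over $\mathbb A^1$ with special fibre in $X_{\pi\omega}$, where the coordinate on $\mathbb A^1$ has weight $q$. Restriction to $1\in\mathbb A^1$ gives a map $\mathrm{ev}:X^+_{\pi\omega}\to\mathfrak M_n$.

The usual Białynicki-Birula theory applies to these stacks. Indeed, choose $o\in\Sigma$ such that $F$ is trivial on $p^{-1}(o)$, and add an $SL_r$-framing of $p_*F$ on a sufficiently thick neighbourhood of $o$. This presents an invariant neighbourhood of a point of $X$ as the quotient of a smooth algebraic space by a group commuting with $\mathbb C^*$. The stack $X$ corresponds to the fixed locus.

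By [18], $X^+_{\pi\omega}\to X_{\pi\omega}$ is therefore a smooth fibration in affine spaces, with tangent bundle $\nu^-$ along $X_{\pi\omega}$. The map ev is representable and unramified, with normal bundle $\nu^+$ there.

Since $\mathfrak M_n$ is neither separated nor of finite type, we must prove that *the $X^+_{\pi\omega}$ are the strata of a finite stratification of $\mathfrak M_n$.*

*Every sheaf has a limit.* Given $F$, let $F'$ equal $F^{\vee\vee}$ near $D_\infty$ and $F$ elsewhere. Put $Q'=F'/F$ and $E=F'|_{D_\infty}$. Filter the sections of $F$ by their order of vanishing along $D_\infty$.

On $S\setminus D_0$ the terms of this filtration are $F\cap F'(-jD_\infty)$. On $S\setminus D_\infty$ they are the subsheaves $p_*F'(jD_\infty)$ of the direct image of $F$. The two Rees modules are finitely generated, and they glue to an equivariant family over $\mathbb A^1$. Its special fibre is the associated graded sheaf, which lies in $p^*E$. Put

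$$
y_j=\mathrm{length}\,(Q'\otimes\mathcal O_{jD_\infty}),\qquad z_j=\mathrm{length}\,R^1p_*F'(jD_\infty).
$$

The colengths of the two chains are $\omega_j=y_{j+1}-y_j$ and $\pi_j=z_{j-1}-z_j$. The second equality comes from the long exact sequence for restriction to $D_\infty$.

*The limit is unique.* Take any family in $X^+_{\pi\omega}$. Let $\Sigma'\subset\Sigma$ be the open set over which its special fibre is trivial along the fibres of $p$. By openness and equivariance, over $\Sigma'$ the family is pulled back from an equivariant bundle on $\Sigma'\times\mathbb A^1$. This bundle has weight zero at the origin, so it is constant.

Two families with the same fibre at 1 therefore agree outside a proper closed subset of $S\times\{0\}$. Both have depth at least two along this subset, because they are flat with torsion-free fibres. So they coincide.

*The pieces are strata.* In a flat family, $F$ locally has a resolution by two vector bundles. So $C=\mathcal Ext^1(F,\mathcal O)$ commutes with base change. By local duality $y_j=\mathrm{length}(C\otimes\mathcal O_{jD_\infty})$, so the $y_j$ are upper semicontinuous.

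Suppose that they are constant on a reduced base. Then each $C\otimes\mathcal O_{jD_\infty}$ is flat. Since $y_n=y_{n+1}$, Nakayama's lemma shows that $C$ itself is flat near $D_\infty$. The dualized resolution then shows that $F^\vee$ is locally free there and commutes with base change. Hence $F'$, $Q'$ and $Q'\otimes\mathcal O_{jD_\infty}$ are flat families.

On such a base the $z_j$ are upper semicontinuous. Where they are constant too, the sheaves $R^1p_*F'(jD_\infty)$ are flat. Then the filtration above has flat quotients and commutes with base change.

So the reduced loci with fixed $(y,z)$, ordered lexicographically, form a finite stratification. Over each locus the Rees construction is a section of ev. A section of a representable unramified map is an open immersion, and this one is surjective by uniqueness. Thus ev identifies $X^+_{\pi\omega}$ with the corresponding locus.

We can now compute. Filter the cohomology of $\mathfrak M_n$ by supports in the strata. Filter each local cohomology by the order of the pole and by the order of vanishing along $X_{\pi\omega}$. In each $q$-weight these filtrations are finite, and the graded pieces add up to $\mu(L)\,\mathrm e(\nu)^{-1}$. On $X_{\pi\omega}$ we have $\mu(L)=\mathcal L^k\otimes\tau$.

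The direct image to $\mathfrak B$ of each weight piece of $\tau\,\mathrm e(\nu)^{-1}$ is moderate. To see this, let η act on a projective fibre of pr. The weights of the cohomology lie between the extreme weights at the fixed points. At those points τ has weight zero, and the weights of ν are zero or roots evaluated on η. Hence every term is finite-dimensional, and with (12) we obtain

$$
\sum_n\Lambda^n\chi_q(M_n,\mu(L))=\chi(\mathfrak B,\mathcal L^k\,\Psi).
$$

Insert (10). The index does not depend on the point at which a bundle is evaluated, so $I_P(V)$ may be replaced by $(\deg P)V_o$. Then (6) gives the equivariant formula

$$
\sum_n\Lambda^n\chi_q(M_n,\mu(L))=\sum_{\lambda\in P_k}\left(\frac{r\kappa^{r-1}\det(1-\kappa^{-1}\nabla^2U_0)}{\prod_\alpha(1-e^{\alpha(a)})}\right)^{g-1}e^{(1-g)U_1+dU_2+lU_3}, \tag{14}
$$

where $\kappa a-\nabla U_0=2\pi i(\lambda+\rho)$. By (8), $U_0$ is the sum of the Nekrasov–Shatashvili superpotentials of the two sections. So (14) is a Bethe sum of the kind considered in [12].

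Each $\Lambda$-coefficient on the left of (14) is a Laurent polynomial in $q$. Each coefficient on the right is a polynomial in derivatives of the coefficients of the $U_i$ at the regular points $2\pi i(\lambda+\rho)/\kappa$, so it is rational in $q$. The expansions at $q=0$ agree, and hence so do the functions.

By (3), Φ is regular at $\epsilon=\hbar=0$, with

$$
\Phi=\kappa\mathcal F_s-\tfrac12k\kappa\hbar\,\mathcal F_{ss}+2\epsilon A+\text{terms of degree}\ge2 .
$$

Therefore at $q=1$

$$
U_0=\kappa\mathcal F_s,\qquad U_1=4A+r\kappa\mathcal F_{ss},\qquad U_2=\tfrac12k\kappa\mathcal F_{ss},\qquad U_3=\kappa\mathcal F_{ss}.
$$

We have $D_\infty^2=d$ and $K_S\equiv-2D_\infty+(2g-2+d)f$. These give

$$
\tfrac12\xi^2=\kappa\big(\tfrac12kd+l+r(1-g)\big).
$$

So (14) at $q=1$ is exactly (5).

It remains to comment on a non-split surface $S=\mathbb P(V)$, which may have no $\mathbb C^*$-action. Write $V$ as an extension of line bundles and scale the extension class. This gives a family over $\mathbb A^1$ with a split central fibre and all other fibres equal to $S$. The bundle $L$ extends, and for large $b$ the class $H$ is ample on all fibres.

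By (1), the relative stack of semistable sheaves is smooth over $\mathbb A^1$. Its moduli space is therefore flat and projective, and its formation commutes with base change. So $\chi(M_n,\mu(L))$ is constant in the family. The numbers $g,k,\xi^2$ are constant as well. This completes the proof of the Theorem. ∎

The numbers in (5) are dimensions of spaces of sections when $g\ge2$, $n\ge1$ and $L-rK_S$ is ample and suitable. The argument is the one used for rank two in [7]. By (13), the sheaves in $M_n$ that are not slope stable have codimension at least two. A general sheaf is locally free, since $H^2(\mathcal End\,F)=0$ allows its singularities to be smoothed.

Consequently the canonical bundle of $M_n$ is numerically $\mu(rK_S)$, and $\mu(L-rK_S)$ is nef and big [15, Ch. 8]. As a good quotient of a smooth variety, $M_n$ has rational singularities. The Kawamata–Viehweg theorem then kills the higher cohomology of $\mu(L)$.

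As an example take $SU(2)$, the group treated in [1]. Put $a=(i\phi,-i\phi)$, $\Lambda=\zeta^4$ and $h=\phi+\frac12\partial_\phi\mathcal F_s$. Equation (4) becomes $h=h_j=\pi j/\kappa$ for $1\le j\le k+1$.

Let $\vartheta_i(h)$ be the Jacobi theta functions in the notation of Whittaker and Watson. Put $\vartheta_i=\vartheta_i(0)$ and

$$
u=-\frac{\vartheta_2^2}{\vartheta_3^2}-\frac{\vartheta_3^2}{\vartheta_2^2},\qquad \Omega=\sqrt{1+u\zeta^2+\zeta^4}.
$$

Take the nome to be that of the Seiberg–Witten curve, which is $\Lambda/(16\sin^4\phi)+O(\Lambda^2)$. In our normalization, the rank two results of [13] and [6, §4] read

$$
\zeta=\frac{\vartheta_1(h)}{\vartheta_4(h)},\qquad e^{\mathcal F_{ss}/2}=\frac{\vartheta_4(h)}{\vartheta_4},\qquad e^{2A}\sin\phi=\frac{\zeta}{\vartheta_2\vartheta_3}=-\partial_\phi\Omega. \tag{15}
$$

Thus the bracket in (5) equals $\kappa\,\vartheta_2^2\vartheta_3^2\,\partial_\phi h/(2\zeta^2)$. Jacobi's differential equation says $(\partial\zeta/\partial h)_u=\vartheta_2\vartheta_3\Omega$, and (15) gives $\partial_\phi u=-2\Omega/(\zeta\vartheta_2\vartheta_3)$. Hence

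$$
\Big(\frac{\partial u}{\partial\zeta}\Big)_h=-\Big(\frac{\partial h}{\partial\zeta}\Big)_u\,\frac{\partial_\phi u}{\partial_\phi h}=\frac{2}{\zeta\,\vartheta_2^2\vartheta_3^2\,\partial_\phi h}.
$$

We arrive at

$$
\sum_n\zeta^{4n}\chi(M_n,\mu(L))=\sum_{j=1}^{k+1}\left(\frac{k+2}{\zeta^3\,du_j/d\zeta}\right)^{g-1}\left(\frac{\vartheta_4(h_j)}{\vartheta_4}\right)^{(L-K_S)^2}. \tag{16}
$$

In the $j$-th term the nome, and with it $u=u_j(\zeta)$, is determined by $\zeta=\vartheta_1(h_j)/\vartheta_4(h_j)$.

The normalizations can be checked at first order. With $c=1/\sin^2\phi$, formula (2) gives $\mathcal F=\frac c2\Lambda+\cdots$ and $4A=(\frac c2-c^2)\Lambda+\cdots$. With $c_j=1/\sin^2h_j$, both (5) and (16) then begin as

$$
\sum_{j=1}^{k+1}\Big(\frac{\kappa c_j}{2}\Big)^{g-1}\Big(1+\Lambda\Big[\frac{\xi^2c_j}{4}+(g-1)\frac{3c_j^2-c_j}{2}\Big]+\cdots\Big).
$$

At low level the theta functions can be eliminated. The relevant relations are:

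- $\zeta=\vartheta_2/\vartheta_3$ at $h=\pi/2$;
- $3+4u\zeta^2+6\zeta^4-\zeta^8=0$ at $h=\pi/3$;
- $\vartheta_2^2/\vartheta_3^2=2\zeta^2/(1+\zeta^4)$ at $h=\pi/4$.

Using also $\vartheta_4(2h)\vartheta_4^3=\vartheta_4(h)^4-\vartheta_1(h)^4$, we find that (16) equals $(1-\Lambda)^{-\chi(L)}$ for $k=0$ and $2^g(1-\Lambda)^{-\chi(L)}$ for $k=1$. For $k=2$ it equals

$$
\frac{2^{2g-1}(1+\Lambda)^{\delta+2g-2}}{(1-\Lambda)^{3\delta+3g-3}}+\frac{2^{g-1}}{(1-\Lambda)^{2\delta+g-1}},\qquad \delta=\frac{\xi^2}{8}.
$$

If we formally set $g=0$, these three expressions become the series for $c_1=0$ that Göttsche and Yuan [7] obtained for rational ruled surfaces by wall-crossing.

## 5. Conclusions

The Verlinde numbers of a ruled surface are computed by the GWZW model on its base. The instantons leave the set of vacua $P_k$ unchanged. They move each vacuum according to (4) and change its weight according to (5). In particular, for fixed $r$ and $n$ the answer depends on $S$ and $L$ only through $g$, $k$ and $\xi^2$.

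We have treated the group $SU(r)$, trivial determinant and the chamber of suitable polarizations, without further insertions of observables. The right side of (5) has an evident analogue for any simple simply connected group. We expect it to compute the corresponding numbers on Uhlenbeck spaces, but our proof uses torsion-free sheaves and does not cover that case.

## References

1. A. Gerasimov, *Localization in GWZW and Verlinde formula*, hep-th/9305090.
2. M. Blau, G. Thompson, *Derivation of the Verlinde formula from Chern–Simons theory and the G/G model*, hep-th/9305010.
3. C. Teleman, C. Woodward, *The index formula for the moduli of G-bundles on a curve*, Ann. of Math. 170 (2009), math/0312154.
4. J. E. Andersen, S. Gukov, D. Pei, arXiv:1608.01761; D. Halpern-Leistner, arXiv:1608.01754.
5. V. P. Nair, J. Schiff, Nucl. Phys. B 371 (1992); A. Losev, G. Moore, N. Nekrasov, S. Shatashvili, hep-th/9509151; T. Nakashima, Y. Takeda, alg-geom/9601016.
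6. L. Göttsche, H. Nakajima, K. Yoshioka, *K-theoretic Donaldson invariants via instanton counting*, math/0611945.
7. L. Göttsche, Y. Yuan, *Generating functions for K-theoretic Donaldson invariants and Le Potier's strange duality*, arXiv:1512.06648.
8. L. Göttsche, *Verlinde-type formulas for rational surfaces*, arXiv:1609.07327.
9. L. Göttsche, M. Kool, R. A. Williams, arXiv:1903.03869; H. Kim, J. Manschot, G. W. Moore, R. Tao, X. Zhang, arXiv:2509.23042.
10. A. Marian, D. Oprea, arXiv:0710.2908; Y. Yuan, arXiv:1703.06665.
11. M. Mariño, G. Moore, hep-th/9804104; C. Lozano, M. Mariño, hep-th/9907165.
12. N. Nekrasov, S. Shatashvili, arXiv:1405.6046; P. M. Crichigno, D. Jain, B. Willett, arXiv:1808.06744; S. M. Hosseini, I. Yaakov, A. Zaffaroni, arXiv:1808.06626.
13. H. Nakajima, K. Yoshioka, *Instanton counting on blowup. II. K-theoretic partition function*, math/0505553.
14. G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).
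15. D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge, 2010.
16. S. Mozgovoy, *Invariants of moduli spaces of stable sheaves on ruled surfaces*, arXiv:1302.4134; S. Monavari, A. Ricolfi, *On the motive of the nested Quot scheme of points on a curve*, J. Algebra 610 (2022).
17. C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000). For stacks see D. Halpern-Leistner, arXiv:2010.01127; for the stratification see N. Nitsure, *Schematic Harder–Narasimhan stratification*, Internat. J. Math. 22 (2011).
18. V. Drinfeld, *On algebraic spaces with an action of $\mathbb G_m$*, arXiv:1308.2604; J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, arXiv:1504.06467.
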